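\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\def\FCR{\operatorname{FCR}}
\def\FCP{\operatorname{FCP}}
\def\PI{\operatorname{PI}}
\def\E{\mathbb{E}}
\def\sP{\mathbb{P}}
\def\gC{\mathcal{C}}
\def\gU{\mathcal{U}}
\def\gE{\mathcal{E}}
\def\hS{\hat{\mathcal{S}}}
\def\hmu{\hat{\mu}}
\def\hk{\hat{\kappa}}
\def\htau{\hat{\tau}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Exact False Coverage-statement Rate Control\\ for Conformal Prediction after Arbitrary Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conformal prediction for test points that were selected with the help of the calibration data. In this setting the selective conditional method of Bao, Huo, Ren and Zou controls the false coverage-statement rate only approximately. The exact method of Jin and Ren conditions on the number of selected points, and we show that this can make its sets arbitrarily longer than the oracle interval. We propose to weight each calibration point by the inverse size of the set that would be selected if it were a test point. For every selection rule, the resulting rate is at most the target level. It is within $O(1/n)$ of that level when a fixed fraction of the test set is selected, where $n$ is the calibration size. For stable ranking rules the sets also approach the oracle interval. This covers Benjamini--Hochberg selection, at the parametric rate and without regularity conditions. We prove that without stability no procedure can have both properties. Finally, we find the sharp order of the error of the original method, and show that after Benjamini--Hochberg selection it can exceed the target by order $n^{-1/2}$.

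\medskip
\noindent{\it Keywords}: Calibration-assisted selection; Conformal $p$-value; Distribution-free; Lower bound; Post-selection inference; Weighted quantile.
\end{abstract}

\section{Introduction}

A prediction model is often used twice, first to screen a large pool of candidates and then to describe the uncertainty about those that survive. Conformal prediction \citep{vovk} gives distribution-free intervals for a typical candidate, but the survivors are not typical. The difficulty is greatest when the same labeled data set the screening threshold and calibrate the intervals.

Let $Z_i=(X_i,Y_i)$, with calibration indices $\gC=\{1,\dots,n\}$ and test indices $\gU=\{n+1,\dots,n+m\}$. The test responses are unobserved. A model $\hmu$ has been fitted on separate data, and $R_i=|Y_i-\hmu(X_i)|$. A rule selects $\hS_u\subseteq\gU$, and a prediction set $\PI_j$ is reported for each $j\in\hS_u$. Following \citet{by}, the false coverage-statement proportion and rate are
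\[
\FCP=\frac{|\{j\in\hS_u:Y_j\notin\PI_j\}|}{\max\{|\hS_u|,1\}},\qquad \FCR=\E[\FCP].
\]
The target level is $\alpha\in(0,1)$.

\citet{bao} introduced selective conditional conformal prediction (SCOP), which calibrates on the labeled points that pass the selection threshold. They proved $\FCR\le\alpha$ for exchangeable thresholds and for Top-K selection. For ranking rules that use the calibration set and select at least $\gamma m$ points, their Theorem 3 gives
\begin{equation}\label{eq:bao}
\FCR-\alpha=O\left\{\frac1{\rho\gamma^3}\left(\frac{I_c\log m}{m}+\frac{\log n}{n}\right)+\frac{I_u\log m}{\gamma m}\right\}.
\end{equation}
Here $I_u,I_c$ measure the stability of the rule, and $\rho$ is a lower bound on a conditional density of the residuals. \citet{jomi} then obtained $\FCR\le\alpha$ for all rules that are symmetric in the calibration data. They calibrate only on points whose exchange with the test point preserves the size of the selected set. The first method is therefore inexact, while the second may discard most of the relevant data.

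This paper makes four contributions. Firstly, we give a size-weighted procedure that has $\FCR\le\alpha$ for every selection rule, and
\[
\alpha-\frac1{\gamma(n+1)}\le\FCR\le\alpha
\]
whenever at least $\gamma m$ points are selected and residuals have no ties (Theorem \ref{thm:exact}). No stability, density or symmetry condition is needed. Secondly, we replace \eqref{eq:bao} by a bound for SCOP itself that has no density condition and no logarithms, and we prove a matching lower bound (Theorem \ref{thm:gap}). Thirdly, we show that the weighted sets approach the oracle interval for stable ranking rules (Theorem \ref{thm:oracle}). No procedure can combine this with an $O(1/n)$ error in the $\FCR$ for all ranking rules (Theorem \ref{thm:imposs}). Finally, we treat Benjamini--Hochberg selection. There SCOP can exceed $\alpha$ by order $n^{-1/2}$, and conditioning on the selection size can give arbitrarily long sets, while the weighted procedure has neither defect (Theorem \ref{thm:bh} and Proposition \ref{prop:jomi}).

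\section{Connections to existing works}

The closest work is the joint Mondrian conformal inference (JOMI) of \citet{jomi}, from which we take the idea of exchanging a calibration point with a test point that carries a hypothesized response. JOMI guarantees coverage given selection. Its authors show that this does not imply $\FCR$ control, recover control by conditioning also on $|\hS_u|$, and caution that doing so may shrink the reference set. \citet{pemi} extend JOMI to asymmetric rules through permutations, again obtaining $\FCR$ control by finer conditioning. We do not condition on the size. Another line of work designs the selection together with the sets, so that all reported sets are informative \citep{gazin,li,solomon}. Here the rule is given and cannot be changed.

Several of our tools are borrowed. Weighted conformal quantiles come from \citet{tib}; see also \citet{harrison} and the general framework of \citet{barber}. Calibrating each unit's contribution to an error rate, including the factor $1/|\hS_u|$, is the idea behind the conditional calibration of \citet{fithian}. Cyclic shifts were used in conformal inference by \citet{cwz}. The proof of Theorem \ref{thm:imposs} uses the secret sharing scheme of \citet{shamir}. To our knowledge, the size-weighted procedure and the bounds below are new.

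\section{Size-weighted conformal prediction}\label{sec:method}

\subsection{Problem statement}

A selection rule is any measurable map from the observed data $\{(Z_i)_{i\in\gC},(X_j)_{j\in\gU}\}$ to a subset $\hS_u$ of $\gU$. It may use the calibration responses and their order. The training data, and any external randomness in the rule, are held fixed. We write $N=\min(n,m)$. For $k$ numbers, $Q_\alpha(\cdot)$ denotes the $\lceil(1-\alpha)(k+1)\rceil$-th smallest, or $+\infty$ if this index exceeds $k$.

\subsection{The weighted procedure}

A miss at test point $j$ costs $\ind{j\in\hS_u}/|\hS_u|$. We give each calibration point the cost that it would carry in the position of $j$.

Fix $j\in\gU$ and a candidate response $y$. For $i\in\gC$, rotate the list $Z_1,\dots,Z_n,(X_j,y)$ so that $Z_i$ occupies test position $j$. Thus $X_j$ is replaced by $X_i$, and the calibration data become
\[
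Z_{i+1},\dots,Z_n,(X_j,y),Z_1,\dots,Z_{i-1}.
\]
Let $\hS^{(i,j,y)}$ be the set then selected, and put $\hS^{(j,j,y)}=\hS_u$. For a rule that is symmetric in the calibration data, the rotation amounts to swapping $i$ and $j$. Define
\[
w_{ij}(y)=\frac{\ind{j\in\hS^{(i,j,y)}}}{\max\{|\hS^{(i,j,y)}|,1\}},\qquad i\in\gC\cup\{j\},
\]
\begin{equation}\label{eq:Q}
Q_j(y)=\inf\Big\{r:\ w_{jj}(y)+\sum_{i\in\gC}w_{ij}(y)\ind{R_i>r}\le\alpha\sum_{i\in\gC\cup\{j\}}w_{ij}(y)\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. For $j\in\hS_u$ we report
\[
\PI_j^{\rm W}=\{y:|y-\hmu(X_j)|\le Q_j(y)\}.
\]

\begin{theorem}\label{thm:exact}
Suppose $Z_1,\dots,Z_{n+m}$ are exchangeable. For every selection rule,
\[
\FCR^{\rm W}\le\alpha\,\sP(\hS_u\ne\emptyset)\le\alpha .
\]
If the residuals are almost surely distinct, then for every $\gamma\in(0,1]$,
\[
\FCR^{\rm W}\ge\alpha-\frac1{\gamma(n+1)}-\sP(|\hS_u|<\gamma m).
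\]
In that case, multiplying the first term $w_{jj}(y)$ in \eqref{eq:Q} by an independent uniform variable on $(0,1)$ gives $\FCR=\alpha\,\sP(\hS_u\neq\emptyset)$ exactly.
\end{theorem}

\begin{remark}
Let $T_i=g(X_i)$ be a fixed selection score. If $\hS_u=\{j:T_j\le\htau\}$ and $\htau$ is symmetric in all $n+m$ scores, then $w_{ij}=\ind{T_i\le\htau}/|\hS_u|$ for selected $j$. For Top-K selection without ties, $w_{ij}=\ind{T_i<T_{(K+1)}}/K$, where $T_{(l)}$ is the $l$-th smallest test score. In both cases $\PI_j^{\rm W}$ is the interval of \citet{bao}. The $\FCR$-controlling version of JOMI instead keeps only those $i$ with $w_{ij}(y)=w_{jj}(y)$.
\end{remark}

\section{$\FCR$ control for ranking-based selection}\label{sec:rank}

\subsection{Ranking-based selection}

A ranking rule computes $\hk\in\{0,\dots,m\}$ from the observed data and selects the $\hk$ test points with the smallest scores $T_j=g(X_j)$. The refined algorithm of \citet{bao}, which we call SCOP+, reports
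\[
\PI_j^+=\hmu(X_j)\pm Q_\alpha\big(\{R_i:i\in\gC,\ T_i\le T_{(\hk+1)}\}\big),\qquad T_{(m+1)}=+\infty .
\]
The following assumption is in force throughout this section.

\begin{assumption}\label{as}
The $Z_i$ are independent and identically distributed, and $T_i$ and $R_i$ each have a continuous distribution.
\end{assumption}

For an integer $I\ge0$, call a rule \emph{$I$-stable} if interchanging any $Z_i$, $i\in\gC$, with any $Z_j$, $j\in\gU$, almost surely changes $\hk$ by at most $I$. Assumption 3 of \citet{bao}, for a rule computed from the scores, says that overwriting $(T_j,T_i)$ with two fixed values gives a rank in $[\hk,\hk+I_u+I_c]$. That rank is the same before and after the interchange. Their assumption therefore implies $I$-stability with $I=I_u+I_c$.

\subsection{The sharp $\FCR$ gap for calibration-assisted selection}

\begin{theorem}\label{thm:gap}
Let $\gamma m$ be a positive integer.
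\begin{enumerate}
\item[(i)] If the rule is $I$-stable and $\hk\ge\gamma m$ almost surely, then
\[
-\frac{10I}{\gamma m}-\frac1{\gamma(n+1)}\le\FCR^+-\alpha\le\frac{6I}{\gamma m}.
\]
\item[(ii)] For every ranking rule, $\E|\FCP^+-\alpha|\le C(\gamma N)^{-1/2}+\sP(\hk<\gamma m)$, where $C$ is universal.
\item[(iii)] There are $c_\alpha,C_\alpha>0$ with the following property. If $I\ge1$, $\gamma<1/2$ and $\gamma N\ge C_\alpha$, then for some distribution and some $I$-stable rule with $\gamma m\le\hk\le2\gamma m$,
\[
\FCR^+-\alpha\ge c_\alpha\min\left\{\frac I{\gamma m},\frac1{\sqrt{\gamma N}}\right\}-\frac{C_\alpha}{\gamma n}.
\]
\end{enumerate}
\end{theorem}

Compared with \eqref{eq:bao}, part (i) removes the density condition, the logarithms and a factor $\gamma^{-2}$. The three parts together show that the worst-case excess has order $\min\{I/(\gamma m),(\gamma N)^{-1/2}\}$, up to a rounding term of order $1/(\gamma n)$.

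\subsection{Efficiency of the weighted procedure}

Write $\htau=T_{(\hk)}$ and let $(T,R)$ be a fresh draw. An oracle would use a half-width $q$ with $P(R>q\mid T\le\htau)=\alpha$, where $P$ integrates over $(T,R)$ only. We measure the distance from the oracle, and the instability of the rule, by
\[
\gE=\sup_{j\in\hS_u,\ y}\big|P\{R>Q_j(y)\mid T\le\htau\}-\alpha\big|,\qquad
\Delta=\sup_{i,j,y}\big||\hS^{(i,j,y)}|-\hk\big|.
\]
Expectations of these suprema are outer expectations if necessary.

\begin{theorem}\label{thm:oracle}
There is a universal $C$ such that, for every ranking rule and every $\gamma\in(0,1]$,
\[
\E\big[\gE\,\ind{\hk\ge\gamma m}\big]\le\frac C\gamma\left(\frac{\E\Delta}m+\frac1{\sqrt N}\right).
\]
\end{theorem}

So $\E\Delta=o(m)$ suffices for all the half-widths to be asymptotically oracle quantiles. One would like a procedure that satisfies Theorem \ref{thm:exact} and approaches the oracle for \emph{every} ranking rule. No such procedure exists.

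\begin{theorem}\label{thm:imposs}
There are $c,\delta>0$, depending only on $\alpha$, such that the following holds for all large $n$ and $m$. There are a ranking rule with $\hk\in\{\lfloor m/4\rfloor,\lfloor m/2\rfloor\}$ and a finite family $\mathcal P$ of distributions for which:
\begin{enumerate}
\item[(i)] $|P(R>1\mid T\le t)-\alpha|\le n^{-1/2}$ for all $P\in\mathcal P$ and $t\in(0,1]$, where $T$ is uniform on $(0,1)$;
\item[(ii)] any prediction sets that satisfy
\begin{equation}\label{eq:close}
\E_P\Big[\frac1{\hk}\sum_{j\in\hS_u}\big|\ind{Y_j\notin\PI_j}-\ind{R_j>1}\big|\Big]\le\delta\quad\text{for all }P\in\mathcal P
\end{equation}
have $\max_{P\in\mathcal P}\FCR-\min_{P\in\mathcal P}\FCR\ge c\,n^{-1/2}$.
\end{enumerate}
\end{theorem}

By (i), $\hmu\pm1$ is the oracle interval up to $n^{-1/2}$ in level, so \eqref{eq:close} asks only for rough agreement with the oracle. A valid procedure with this property has $\FCR\le\alpha-cn^{-1/2}$ for some $P$. For fixed $\gamma$ and $m\ge n$ a loss of this order is also sufficient. Indeed, by Theorem \ref{thm:gap}(ii), SCOP+ at level $\alpha-C(\gamma N)^{-1/2}$ is valid for every rule with $\hk\ge\gamma m$.

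\subsection{Prediction-oriented selection with conformal $p$-values}

Call a point null if $Y_i\ge b_0$. Let $\pi_0=\sP(Y_i\ge b_0)$, and let $n_0$ be the number of null calibration points. Following \citet{bates} and \citet{jc}, \citet{bao} consider
\begin{equation}\label{eq:p}
p_j=\frac{1+|\{i\in\gC:Y_i\ge b_0,\ T_i\le T_j\}|}{n_0+1},\qquad \hk=\max\{l:p_{(l)}\le\beta l/m\},
\end{equation}
where $\beta\in(0,1)$ and $\max\emptyset=0$. This Benjamini--Hochberg procedure is a ranking rule. Here $Q_j(y)$ depends on $y$ only through $\ind{y\ge b_0}$, so $\PI_j^{\rm W}$ is a union of at most two intervals.

\begin{theorem}\label{thm:bh}
Consider the rule \eqref{eq:p} with any $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item[(i)] For every distribution with $\pi_0>0$, we have $\FCR^{\rm W}\le\alpha$ and $\E\Delta\le Cm/\sqrt N$. Hence $\E[\gE\,\ind{\hk\ge\gamma m}]\le C/(\gamma\sqrt N)$. The constants depend only on $\beta$ and $\pi_0$.
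\item[(ii)] There is a fixed distribution such that, if $n\to\infty$ and $n/m\to\lambda\in[0,\infty)$, then $\sP(\hk<m/16)$ is exponentially small in $n$ and $\sqrt n\,(\FCR^+-\alpha)$ converges to a strictly positive limit.
\end{enumerate}
\end{theorem}

Thus SCOP+ does not control the $\FCR$ in this application, and its excess can have the largest order that Theorem \ref{thm:gap}(ii) allows. This does not contradict \eqref{eq:bao}, which is conditional on a stability assumption.

We close with the comparison to JOMI conditioned on the selection size. It keeps $y$ when $|y-\hmu(X_j)|\le Q_\alpha(\{R_i\}_{i\in\mathcal R_j(y)})$, where
\[
\mathcal R_j(y)=\{i\in\gC:\ j\in\hS^{(i,j,y)},\ |\hS^{(i,j,y)}|=|\hS_u|\}.
\]
We consider two rules:
\begin{enumerate}
\item[(a)] $\hk=\lfloor m(n-n_0)/n\rfloor$, the estimated number of non-null test points, with $m\ge n$;
\item[(b)] the rule \eqref{eq:p} with the denominator $n+1$ of \citet{jc} in place of $n_0+1$, with $m/n^2\to\infty$.
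\end{enumerate}

\begin{proposition}\label{prop:jomi}
Let $0<\beta<\min(\alpha,1/2)$ and $\ell\ge2$. There is a distribution such that, under either rule and with probability tending to one as $n\to\infty$, every $\PI_j^{\rm W}$ lies in an interval of length $4$, while all but at most one of the size-conditioned JOMI sets contain an interval of length $\ell$.
\end{proposition}

\section{Discussion}

Three comments remain. Firstly, the absolute residual can be replaced by any fixed nonconformity score in all the upper bounds. Secondly, a general rule must be rerun for each $i$, $j$ and $y$. The dependence on $y$ disappears if the rule ignores responses, and takes finitely many forms if the rule uses them through finitely many categories. Thirdly, the paper is theoretical and reports no experiments. The constant in Theorem \ref{thm:gap}(ii) is not explicit. The rule in Theorem \ref{thm:imposs} is artificial: it excludes a theorem for all rules, but does not suggest that common rules behave badly.

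\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Preliminaries}

\subsection{Notations}

Under Assumption \ref{as} we may replace $T_i$ by its probability integral transform, which almost surely preserves all comparisons. So $T_i$ is uniform on $(0,1)$, and we set $T_{(l)}=1$ for $l>m$. Let $\sP_c$ and $\sP_u$ be the empirical measures of the calibration and test points, and $P$ their common law. Put $M(t)=|\{j\in\gU:T_j\le t\}|$ and
\[
f_{t,r}=\ind{T<t}\big(\ind{R>r}-\alpha\big).
\]
Let $\varepsilon_t$ be the supremum of $|(\sP_c-P)A|$ plus the supremum of $|(\sP_u-P)A|$ over the sets $A=\{T<s,R>r\}$ with $s\le t$ and $r\in[-\infty,\infty]$. Write $\varepsilon=\varepsilon_1$. Then $|T_{(l)}-l/m|\le\varepsilon$ for $l\le m$. The constants $c,C$ may change from line to line.

\subsection{Auxiliary lemmas}

The first lemma is the standard weighted quantile inequality.

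\begin{lemma}\label{lem:w}
Let $w_i\ge0$ have sum $\Omega$, let $r_i$ be real, and let $A=\{i:\sum_lw_l\ind{r_l\ge r_i}\le\alpha\Omega\}$. Then $\sum_{i\in A}w_i\le\alpha\Omega$. If the $r_i$ are distinct, then also $\sum_{i\in A}w_i\ge\alpha\Omega-\max_iw_i$.
\end{lemma}
\begin{proof}
For the first claim, use the defining inequality at the member of $A$ with the smallest $r_i$. For the second, use its failure at the non-member with the largest $r_i$. If the required point does not exist, the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:vc}
$\E\varepsilon_t^2\le Ct/N$ for a universal $C$, and the sets above form a Donsker class.
\end{lemma}
These sets form a Vapnik--Chervonenkis class with envelope $\ind{T<t}$, so Lemma \ref{lem:vc} follows from Theorems 2.5.2, 2.6.7 and 2.14.1 of \citet{vw}.

\begin{lemma}\label{lem:id}
Suppose $\hk\ge1$. Let $\tau=T_{(\hk+1)}$ and let $Q$ be the half-width of SCOP+. Almost surely,
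\[
|\sP_cf_{\tau,Q}|\le\frac2n,\qquad \Big|\FCP^+-\alpha-\frac m{\hk}(\sP_u-\sP_c)f_{\tau,Q}\Big|\le\frac{2m}{n\hk}.
\]
\end{lemma}
\begin{proof}
If $h$ calibration scores lie below $\tau$, then $\max\{\lfloor\alpha(h+1)\rfloor-1,0\}$ of their residuals exceed $Q$. This number is within $2$ of $\alpha h$. Also $\FCP^+-\alpha=(m/\hk)\sP_uf_{\tau,Q}$.
\end{proof}

\section{Proof of the results in Section \ref{sec:method}}

\subsection{Proof of Theorem \ref{thm:exact}}

Fix $j$ and write $w_{ij}=w_{ij}(Y_j)$. Apply Lemma \ref{lem:w} to $(w_{ij},R_i)_{i\in\gC\cup\{j\}}$, and call the resulting set and sum $A_j$ and $\Omega_j$. By \eqref{eq:Q}, a selected $j$ has $R_j>Q_j(Y_j)$ if and only if $j\in A_j$. Hence $\FCR^{\rm W}=\sum_j\E[w_{jj}\ind{j\in A_j}]$.

The $n+1$ rotations of $(Z_1,\dots,Z_n,Z_j)$ form a group and preserve the law of the data. Rotating the data therefore only relabels the pairs $(w_{ij},R_i)$, and the rotation that moves $Z_i$ to position $j$ moves its pair there too. Consequently $(w_{ij},\ind{i\in A_j})$ has the same law for all $i\in\gC\cup\{j\}$. This gives
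\[
\FCR^{\rm W}=\frac1{n+1}\sum_j\E\sum_{i\in A_j}w_{ij},\qquad \frac1{n+1}\sum_j\E\,\Omega_j=\sum_j\E\,w_{jj}=\sP(\hS_u\ne\emptyset).
\]
Lemma \ref{lem:w} yields the upper bound.

For the lower bound, use
\[
\max_iw_{ij}\le\frac1{\gamma m}+\sum_iw_{ij}\ind{w_{ij}>1/(\gamma m)}.
\]
By the same invariance, $(n+1)^{-1}\sum_j\E\max_iw_{ij}\le\{\gamma(n+1)\}^{-1}+\sP(0<|\hS_u|<\gamma m)$. Now apply the second part of Lemma \ref{lem:w}.

For the randomized version, put $c_i=\sum_lw_{lj}\ind{R_l>R_i}$. Averaging over the uniform variable replaces $w_{ij}\ind{i\in A_j}$ by the length of $[c_i,c_i+w_{ij}]\cap[0,\alpha\Omega_j]$. These lengths add up to $\alpha\Omega_j$. \qed

\section{Proof of the results in Section \ref{sec:rank}}

\subsection{Proof of Theorem \ref{thm:gap}}

Put $k=\gamma m$. Fix $j\in\gU$, let $s_1<\dots<s_{m-1}$ be the other test scores, and put $s_m=\infty$. Define
\[
B=\gC\cup\{j\},\qquad B_l=\{i\in B:T_i<s_l\}.
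\]
Let $H_l$ consist of the $\lfloor\alpha|B_l|\rfloor$ members of $B_l$ with the largest residuals. The point $j$ is selected if and only if $j\in B_{\hk}$. In that case $T_{(\hk+1)}=s_{\hk}$, so $j$ is calibrated on $B_{\hk}\setminus\{j\}$, and it is missed if and only if $j\in H_{\hk}$.

Let $\kappa_i$ be the value of $\hk$ after interchanging $Z_i$ and $Z_j$, and let
\[
U=\sum_{i\in B}\frac{\ind{i\in H_{\kappa_i}}}{\kappa_i},\qquad V=\sum_{i\in B}\frac{\ind{i\in B_{\kappa_i}}}{\kappa_i}.
\]
These quantities depend on $j$, and we write ${\rm Av}[\cdot]=(n+1)^{-1}\sum_j\E[\cdot]$. Each interchange preserves the law of the data. So, when $\hk\ge1$ almost surely,
\begin{equation}\label{eq:UV}
\FCR^+={\rm Av}[U],\qquad 1={\rm Av}[V].
\end{equation}

\paragraph{Part (i).}
Let $a=\max(\hk-I,k)$, $b=\min(\hk+I,m)$ and $d=|B_b\setminus B_a|$. Almost surely every $\kappa_i$ lies in $[a,b]$. Add the points of $B_b\setminus B_a$ to $B_a$ in increasing order of score. At each step at most one point enters the set of top residuals, and at most one leaves it. Hence
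\[
\Big|\bigcup_{l=a}^bH_l\Big|\le\alpha|B_a|+d,\qquad\Big|\bigcap_{l=a}^bH_l\Big|\ge\alpha|B_a|-1-d.
\]
We also have $|B_a|/b\le V\le(|B_a|+d)/a$ and $b-a\le2I$. Therefore
\begin{equation}\label{eq:sand}
\alpha\Big(1-\frac{2I}k\Big)V-\frac{1+2d}k\le U\le\alpha\Big(1+\frac{2I}k\Big)V+\frac dk.
\end{equation}

Let $\rho_i$ be the rank of $T_i$ among $T_i,s_1,\dots,s_{m-1}$. If $i\in B_b\setminus B_a$, then $a<\rho_i\le b$, and so $\kappa_i-2I<\rho_i\le\kappa_i+2I$. By interchanging $i$ and $j$, this last event has the same probability as $\hk-2I<\rho_j\le\hk+2I$. Since $\rho_j$ is the rank of $T_j$ in the test set, at most $4I$ indices $j$ satisfy it. Thus ${\rm Av}[d]\le4I$. Substituting in \eqref{eq:UV} and \eqref{eq:sand}, with ${\rm Av}[1]=m/(n+1)$, proves (i).

\paragraph{Part (ii).}
We may assume $\gamma N\ge1$. For $l\ge0$ let $k_l=2^lk$ and $t_l=\min(1,4k_l/m)$. On $\{k_l\le\hk<2k_l\}$ we have $T_{(\hk+1)}\le T_{(2k_l)}$. Chebyshev's inequality for $M(t_l)$ gives $\sP(T_{(2k_l)}>t_l)\le1/k_l$. By Lemmas \ref{lem:vc} and \ref{lem:id},
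\[
\E\big[|\FCP^+-\alpha|\,\ind{\hk\ge k}\big]\le\frac2{\gamma n}+\sum_{l\ge0}\Big(\frac{2m}{k_l}\E\varepsilon_{t_l}+\frac1{k_l}\Big)\le\frac C{\sqrt{\gamma N}}.
\]

\paragraph{Part (iii).}
Constants here may depend on $\alpha$. Let $X=T$, $\hmu=0$, $u=\alpha\gamma/8$ and $e_i=\ind{T_i\le u}$. Let $Y_i=R_i$ be $e_i$ plus an independent uniform variable on $(0,1)$. For a nondecreasing function $\phi$, take
\[
\hk=\phi\Big(\sum_{i\in\gC}e_i\Big)\ \text{ if }n\le m,\qquad \hk=\phi\Big(-\sum_{l\in\gU}e_l\Big)\ \text{ if }n>m.
\]
Put $D=\sum_{i\in B}e_i$. Let $\Lambda=D$ in the first case and $\Lambda=-\sum_{l\in\gU\setminus\{j\}}e_l$ in the second. In both cases $\kappa_i=\phi(\Lambda-e_i)$ and ${\rm var}(\Lambda)\le\gamma N/4$. Write $\kappa'=\phi(\Lambda-1)$ and $\kappa''=\phi(\Lambda)$.

Let $J=\min(I,k)$ and $h=\lfloor k/J\rfloor\ge k/(2J)$. Let $\phi$ start at $k$, jump by $J$ at each of $h$ consecutive integers, and be otherwise constant. The rule is then $I$-stable with values in $[k,2k]$. By Chebyshev's inequality, $\Lambda$ lies with probability at least $3/4$ in a set of at most $3\sqrt{\gamma N}$ consecutive integers. Cover this set by windows of $h$ integers, and put the jumps in the most probable window. Then
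\begin{equation}\label{eq:jump}
\E[\kappa''-\kappa']\ge\frac{3J}8\min\Big\{1,\frac h{3\sqrt{\gamma N}}\Big\}\ge\frac1{16}\min\Big\{I,\frac k{\sqrt{\gamma N}}\Big\}.
\end{equation}

Let $G$ be the event on which $s_k>\gamma/2$, at least $(n+1)\gamma/4$ scores in $B$ are below $\gamma/2$, and $(n+1)u/2\le D\le2(n+1)u$. Chernoff's bound gives $\sP(G^c)\le Ce^{-c\gamma N}$. On $G$ we have $D\le\alpha|B_k|$, so every point with $e_i=1$ belongs to $H_l$ for all $l\ge k$. Hence, on $G$,
\begin{align*}
U-\alpha V&=\frac{(1-\alpha)D}{\kappa'}+\frac{\lfloor\alpha|B_{\kappa''}|\rfloor-D-\alpha(|B_{\kappa''}|-D)}{\kappa''}\\
&\ge(1-\alpha)D\Big(\frac1{\kappa'}-\frac1{\kappa''}\Big)-\frac1k
\ge\frac{(1-\alpha)(n+1)u}{8k^2}(\kappa''-\kappa')-\frac1k.
\end{align*}
Always $|U-\alpha V|\le|B_{2k}|/k$. Since $s_{2k}$ has the ${\rm Beta}(2k,m-2k)$ distribution, $\E|B_{2k}|^2\le C(\gamma n)^2$. Use the Cauchy--Schwarz inequality on $G^c$, together with \eqref{eq:UV} and $\kappa''-\kappa'\le k$, to get
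\[
\FCR^+-\alpha\ge\frac{\alpha(1-\alpha)}{64k}\E[\kappa''-\kappa']-\frac1{\gamma(n+1)}-Ce^{-c\gamma N}.
\]
If $N=n$, the last term is at most $C/(\gamma n)$. If $N=m$, then by \eqref{eq:jump} the first term is at least $c/(\gamma m)$, and half of it absorbs the last term once $\gamma m$ is large. Now \eqref{eq:jump} gives (iii). \qed

\subsection{Proof of Theorem \ref{thm:oracle}}

Let $\eta=\Delta/m+\varepsilon+1/N$. By Lemma \ref{lem:vc}, it suffices to show $\gE\le24\eta/\gamma$ when $\hk\ge\gamma m$. This is trivial unless $\eta\le\gamma/2$, so assume that. Then $\Delta\le\hk/2$ and $\htau\ge\gamma/2$.

Fix $j\in\hS_u$ and $y$, and put $v_i=\hk\,w_{ij}(y)\in[0,2]$. The calibration points fall into three groups.
\begin{itemize}
\item If $T_i<T_{(\hk-\Delta)}$, then $i$ is selected after its rotation, and $|v_i-1|\le2\Delta/\hk\le1$. The proportion of such points is at most $\hk/m+2\varepsilon$.
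\item If $T_i>T_{(\hk+\Delta+1)}$, then $i$ is not selected after its rotation, and $v_i=0$.
\item The remaining points have proportion at most $(2\Delta+1)/m+4\varepsilon$.
\end{itemize}
Hence $n^{-1}\sum_{i\in\gC}|v_i-\ind{T_i\le\htau}|\le10\eta$. Define
\[
\Psi(r)=\frac1n\Big\{1-\alpha+\sum_{i\in\gC}v_i\big(\ind{R_i>r}-\alpha\big)\Big\}.
\]
Then $|\Psi(r)-Pf_{\htau,r}|\le12\eta$ for all $r$. By \eqref{eq:Q}, $\Psi(r)>0$ for $r<Q_j(y)$ and $\Psi(r)\le0$ for $r>Q_j(y)$. Since $r\mapsto Pf_{\htau,r}$ is continuous, $|Pf_{\htau,Q_j(y)}|\le12\eta$. This also holds if $Q_j(y)=\infty$, because $Pf_{\htau,\infty}\le0$. Dividing by $\htau$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:imposs}}

Constants here may depend on $\alpha$. The calibration responses will reveal a hint about the distribution to the rule. The hint is correlated with the sampling error, but the correlation is almost invisible to anyone who holds only one more response.

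\paragraph{The distributions.}
Let $q>n^4$ be prime. A member of $\mathcal P$ is specified by $p\in\{\alpha\pm n^{-1/2}\}$ and by polynomials $\varphi_l,\psi_l$ over $\mathbb F_q$, $1\le l\le n-1$, such that
\[
\deg\varphi_l<l,\qquad\deg\psi_l<n-l,\qquad\omega_l:=\varphi_l(0)+\psi_l(0)\in\{1,-1\}.
\]
To generate a point, draw independently $T$ and $\xi$ uniform on $(0,1)$, $e\sim{\rm Bernoulli}(p)$, $e'\sim{\rm Bernoulli}(\alpha)$, and $x$ uniform on $\mathbb F_q\setminus\{0\}$. The tag of the point is $(1,x,(\varphi_l(x))_l)$ if $e=1$, and $(0,x,(\psi_l(x))_l)$ if $e=0$. Number all conceivable tags $0,\dots,K-1$. Put $X=T$, $\hmu=0$ and
\[
Y=R=e\,\ind{T\le1/4}+e'\,\ind{T>1/4}+({\rm tag}+\xi)/K.
\]
The tag can be read from $Y$. Assumption \ref{as} and property (i) hold.

\paragraph{The rule.}
Let $L$ be the number of calibration points with $e=1$. If $1\le L\le n-1$ and the calibration values of $x$ are distinct, interpolation recovers $\varphi_L$ and $\psi_L$, and hence $\omega_L$. This fails with probability $O(n^{-2})$. Set $\hk=k_1:=\lfloor m/4\rfloor$ if the recovered value is $1$, and $\hk=k_2:=\lfloor m/2\rfloor$ in all other cases.

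\paragraph{Two priors.}
Let $p$ be uniform on its two values. Let $\lambda_l$ be the posterior probability of $p>\alpha$ after $l$ successes in $n$ trials, and put $\sigma_l=\ind{p>\alpha}-\lambda_l$. Under the prior $\mu_\pm$, the $\omega_l$ are independent given $p$, with means $\pm\sigma_l/2$. Given $p$ and the $\omega_l$, the pairs $(\varphi_l,\psi_l)$ are independent and uniform subject to the constraints above. Write $\E_\pm$ for expectation under the resulting mixtures.

\paragraph{The fixed interval.}
Let $F^0$ be the $\FCP$ of $\hmu\pm1$. Under each $P$, $\hk$ is independent of the test data. So
\[
\E_PF^0=\alpha+(p-\alpha)\E_P[v_{\hk}],\qquad v_k=\E\min\{M(1/4),k\}/k.
\]
Note that $v_{k_1}-v_{k_2}\to1/2$ as $m\to\infty$. Given $(p,L)$, the probability of $\omega_L=1$ is $1/2\pm\sigma_L/4$. Therefore
\begin{align}
\E_+F^0-\E_-F^0&=\tfrac12(v_{k_1}-v_{k_2})\E[(p-\alpha)\sigma_L]+O(n^{-2})\nonumber\\
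&=(v_{k_1}-v_{k_2})\,n^{-1/2}\,\E[\lambda_L(1-\lambda_L)]+O(n^{-2})\ge c_1n^{-1/2}.\label{eq:F0}
\end{align}
The last step holds because the log-likelihood ratio of the two binomial laws is bounded in probability.

\paragraph{The likelihood ratio.}
Fix $j\in\gU$. Let $\nu_\pm$ be the law of the observed data together with $Y_j$, under the two mixtures. Let $D=\sum_{i\in\gC\cup\{j\}}e_i$.

If $l>D$, the data contain values of $\varphi_l$ at fewer than $l$ nonzero points. Given the distinct points, these values are uniform and independent of $(\varphi_l(0),\psi_l)$. Moreover $\psi_l$ is uniform whatever the value of $\omega_l$. So the law of the entries with index $l$ does not depend on $\omega_l$. If $l<D-1$, then $n+1-D<n-l$, and the same holds with $\varphi_l$ and $\psi_l$ exchanged. Consequently, given $(e_i)_{i\in\gC\cup\{j\}}$ and $(\omega_{D-1},\omega_D)$, the data have the same law under both mixtures. Here and below, an index outside $[1,n-1]$ is omitted.

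The $e_i$ also have the same law under both mixtures. Given them, the value $(a,b)\in\{\pm1\}^2$ of $(\omega_{D-1},\omega_D)$ has probability
\[
\tfrac14\E\big[(1\pm a\sigma_{D-1}/2)(1\pm b\sigma_D/2)\mid D\big]\ge\tfrac1{16}.
\]
The two probabilities differ by $\frac14|a\E[\sigma_{D-1}\mid D]+b\E[\sigma_D\mid D]|$. One further trial multiplies the posterior odds of $p>\alpha$ by $1+O(n^{-1/2})$, so both conditional means are $O(n^{-1/2})$, uniformly in $D$. It follows that $|\nu_+-\nu_-|\le C_1n^{-1/2}\nu_-$ as measures.

\paragraph{Conclusion.}
Write $\FCP-F^0=\sum_j\zeta_j$, where
\[
\zeta_j=\ind{j\in\hS_u}\big(\ind{Y_j\notin\PI_j}-\ind{R_j>1}\big)/\hk
\]
is a function of the observed data, $Y_j$ and any independent randomization. By \eqref{eq:close},
\[
\Big|\sum_j(\E_+\zeta_j-\E_-\zeta_j)\Big|\le C_1n^{-1/2}\sum_j\E_-|\zeta_j|\le C_1\delta n^{-1/2}.
\]
Take $\delta=c_1/(2C_1)$. Then \eqref{eq:F0} gives $\E_+\FCP-\E_-\FCP\ge c_1n^{-1/2}/2$, which proves (ii). \qed

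\subsection{Proof of Theorem \ref{thm:bh}}

Let $F_0$ be the distribution function of a null score, and let $L(t)$ count the null calibration scores that are at most $t$. Then
\[
\hk=\max\{M(t):W(t)\le0\},\qquad W(t)=\frac{1+L(t)}{n_0+1}-\beta\frac{M(t)}m.
\]

\paragraph{Part (i).}
By Theorems \ref{thm:exact} and \ref{thm:oracle}, only the bound on $\E\Delta$ needs proof. Condition on $n_0$, put $\nu=\min(n_0,m)$, and suppose $\nu\ge1$. For any $y$, a rotation changes $M$ by at most $1$ and $W$ by at most $\eta=2/\nu$, uniformly in $t$. Let $\tau^\pm=\sup\{t\in[0,1]:W(t)\le\pm\eta\}$, with $\sup\emptyset=0$. Then
\[
\frac\Delta m\le\tau^+-\tau^-+2\varepsilon+\frac1m,\qquad\E(\tau^+-\tau^-)\le\int_0^1\sP\Big(\big|\inf_{s\ge t}W(s)\big|\le\eta\Big)dt.
\]
We show that the integrand is at most $C(\nu t)^{-1/2}$. The claim then follows, since $\Delta\le m$ and $\E\min(1,\nu^{-1/2})\le CN^{-1/2}$.

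Choose $s^*$ with $F_0(s^*)=(1+\beta)/2$. Both null scores and test scores fall in $(s^*,1]$ with probability at least $\pi_0(1-\beta)/2$. By Chebyshev's inequality for $L(s^*)$, we have $\inf_{s\ge s^*}W(s)>\eta$ except with probability $C/\nu$. It remains to bound the probability of
\[
A_t=\Big\{\big|\inf_{t\le s\le s^*}W(s)\big|\le\eta\Big\},\qquad t<s^*.
\]

Suppose first that $F_0(t)<\beta t/2$. Then $W(t)$ has mean at most $1/\nu-\beta t/2$ and variance at most $2t/\nu$. So $\sP(A_t)\le\sP\{W(t)\ge-\eta\}\le\min\{1,C/(\nu t)\}$, which suffices.

Suppose next that $F_0(t)\ge\beta t/2$. Consider the smaller of two samples, the null calibration scores and the test scores. It has size $\nu$, and its law puts mass $a\ge\beta t/2$ on $[0,t]$ and mass $b\ge c$ on $(s^*,1]$. Condition on the other sample and on the points of the smaller sample in $(t,s^*]$. Let $h$ be the number of its remaining points. The number $K$ of these in $[0,t]$ is ${\rm Binomial}(h,\theta)$, with $\theta=a/(a+b)$.

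The infimum in $A_t$ is now an affine function of $K$ whose slope has absolute value at least $\beta/(2\nu)$. So $A_t$ allows at most $8/\beta+1$ values of $K$. Each value has probability at most $C\{(h+1)\theta(1-\theta)\}^{-1/2}$. Finally $h\sim{\rm Binomial}(\nu,a+b)$, so $\E(h+1)^{-1}\le\{\nu(a+b)\}^{-1}$. Jensen's inequality gives $\sP(A_t)\le C(\nu ab)^{-1/2}\le C(\nu t)^{-1/2}$.

\paragraph{Part (ii).}
Let $X=T=\hmu(X)$ be uniform on $(0,1)$, and let $b_0=0$. Let $e\in\{0,1\}$ satisfy
\[
P(e=1\mid T)=\beta\,\ind{1/8<T\le3/8}+(1-\beta/2)\,\ind{T>1/2}.
\]
Given $(T,e)$, let $R-1$ have density $1/2+v$ on $0<v<1$ if $e=1$ and $T>1/4$, and be uniform on $(0,1)$ otherwise. Put $Y=T+R$ if $e=1$ and $Y=T-R$ if $e=0$. Then $e$ indicates the null points, and $\pi_0=1/2$.

No null score lies below $1/8$. So $\hk\ge m/16$ whenever $M(1/8)\ge m/16$ and $n_0\ge16/\beta$, and these fail with exponentially small probability.

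The function $w(t)=F_0(t)-\beta t$ is negative on $(0,1/4)$, zero at $t_1=1/4$ and $t_2=1/2$, and positive elsewhere on $(1/4,1]$. By Donsker's theorem, $\sqrt n(W-w)$ converges to a continuous Gaussian process. In particular
\[
G:=\sqrt n\,W(1/2)=\sqrt n\,\sP_c\big[e\,(2\cdot\ind{T\le1/2}-\beta)\big]-\beta\sqrt n\,(\sP_u-P)\ind{T\le1/2}+o_p(1)
\]
has a centered normal limit with variance $\sigma^2>0$.

On $\{G\le0\}$ we have $\hk\ge M(1/2)$, so uniform convergence of $W$ gives $\hk/m=t_2+o_p(1)$. On $\{G>0\}$, asymptotic equicontinuity and $w\ge0$ near $1/2$ show that $W>0$ near $1/2$, apart from an event of vanishing probability. There $\hk/m=t_1+o_p(1)$.

Let $q_l$ be the unique solution of $Pf_{t_l,q_l}=0$, and put $f_l=f_{t_l,q_l}$. By the first bound of Lemma \ref{lem:id}, $(\tau,Q)=(t_l,q_l)+o_p(1)$ on the corresponding event. The second bound and equicontinuity give
\[
\sqrt n\,(\FCP^+-\alpha)=\xi_1\ind{G>0}+\xi_2\ind{G\le0}+o_p(1),\qquad\xi_l=\sqrt n\,(\sP_u-\sP_c)f_l/t_l.
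\]
The left side has bounded second moment, by Lemmas \ref{lem:vc} and \ref{lem:id} and the bound on $\sP(\hk<m/16)$. So its mean converges to the mean of the limit.

The vector $(\xi_1,\xi_2,G)$ is asymptotically centered normal. Since $Pf_l=0$ and $f_l$ vanishes for $T>1/2$, the limiting covariance of $\xi_l$ and $G$ is $-(2-\beta)P(ef_l)/t_l$. For a centered normal pair, $\E[\xi\ind{G>0}]={\rm cov}(\xi,G)/(\sigma\sqrt{2\pi})$. Therefore
\[
\sqrt n\,(\FCR^+-\alpha)\to\frac{2-\beta}{\sigma\sqrt{2\pi}}\left\{\frac{P(ef_2)}{t_2}-\frac{P(ef_1)}{t_1}\right\}.
\]
Given $T<1/4$, $R$ is independent of $e$, so $P(ef_1)=0$. Given $T<1/2$, the event $R>q_2$ is strictly more likely when $e=1$ than when $e=0$, so $P(ef_2)>0$. The limit is positive. \qed

\subsection{Proof of Proposition \ref{prop:jomi}}

Let $X=T=\hmu(X)$ be uniform on $(0,1)$, and let $b_0=0$. A point is null with probability $\beta/2$ if $T\le1/2$, and with probability one otherwise. For a null point, $Y=T+R$ with $R$ uniform on $(\ell,\ell+1)$. For a non-null point, $Y=T-R$ with $R$ uniform on $(1,2)$.

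\paragraph{The weighted sets.}
Under (a), $\hk/m\to(1-\beta/2)/2$ and $\Delta\le m/n+1$. Under (b), $P(Y\ge0,T\le t)-\beta t$ is negative before $t^*=(2-\beta)/\{4(1-\beta)\}\in(1/2,1)$ and positive after it. Its empirical version converges uniformly, simultaneously for all rotations. So $\hk/m\to t^*$ and $\E\Delta/m\to0$.

In the two cases $P(R>2\mid T\le\htau)$ tends to $\beta/2$ and to $\beta$, both smaller than $\alpha$. By Theorem \ref{thm:oracle}, with probability tending to one, $Q_j(y)<2$ for all $j\in\hS_u$ and all $y$.

\paragraph{The JOMI sets.}
It suffices to show that $\mathcal R_j(y)$ contains no non-null point when $y\ge0$. Its quantile is then at least $\ell$, so the set contains $[0,\ell]$. Let $y\ge0$ and let $i$ be non-null. Swapping $i$ and $j$ adds one null calibration point, with score $T_j$.

Under (a) this changes $\hk$, because $m\ge n$. So $i\notin\mathcal R_j(y)$.

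Under (b), two given calibration scores have no test score between them with probability $2/(m+2)$. As $m/n^2\to\infty$, with probability tending to one we have $\hk<m$ and $p_{(\hk+1)}\le p_{(\hk)}+1/(n+1)$. Let $T_j<T_{(\hk)}$, and suppose $i\in\mathcal R_j(y)$. After the swap, $\hk$ points are selected. They are $i$ and the originally selected points other than $j$. These include the point with score $T_{(\hk)}$, whose $p$-value has become $p_{(\hk)}+1/(n+1)$. Hence
\[
p_{(\hk+1)}\le p_{(\hk)}+\frac1{n+1}\le\frac{\beta\hk}m,
\]
which contradicts the maximality of $\hk$. This covers every selected point except the one with the largest score. \qed

\end{document}
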